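\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newcommand{\rr}{\mathbb R}
\newcommand{\MM}{\mathcal M}
\newcommand{\FF}{\mathcal F}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\NPP}{\mathrm{NP}^{\mathrm{PosSLP}}}
\newcommand{\BNL}{\beta_2\mathrm{NL}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{The Complexity of $\MM$-2SAT and of Polynomial Constraints\\ on Two Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The problem $\MM$-2SAT asks whether a system of inequalities $x\le f(y)$ has a real solution, where $x$ and $y$ are possibly negated variables and each $f$ is increasing and piecewise fractional linear. Stade introduced it to place the boundary-boundary art-gallery problem in NP. He solved it in quasi-polynomial time and asked whether it is in P.

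We show that it is not in P unless $\mathrm{FPT}=\mathrm{W}[1]$. Moreover, the quasi-polynomial running time is essentially optimal, unless 3SAT on $m$ variables can be solved in time $2^{m^{1-\epsilon}}$ for some $\epsilon>0$. We also find the exact boundary of tractability. If all pieces are concave, the problem is in P, whatever the corners between the pieces. A single constraint with a strictly convex piece, added to linear ones, makes it hard for every problem that has $O(\log^2 N)$-bit witnesses checkable in logarithmic space.

We then turn to polynomial constraints. Answering another question of Stade, we show that a composition of two monotone polynomials of degree at most $n$, other than the identity, has at most $4n-3$ real fixed points. A quantitative form of this bound shows that piecewise polynomial instances without negated variables are in $\NPP$.
\end{abstract}

\tableofcontents

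\section{Introduction}

\paragraph{Continuous constraints on two variables.}
Fix a class $\FF$ of continuous increasing bijections of $\rr$. In the problem $\FF$-2SAT, each real variable is confined to a compact interval, called its \emph{range}. A \emph{literal} is a variable or its negative. We must decide whether a given list of constraints $x\le f(y)$, with $f\in\FF$ and $x,y$ literals, can be satisfied. We call an instance \emph{positive} if no negated variable occurs in it.

The class $\MM$ consists of the functions built from finitely many pieces $(ax+b)/(cx+d)$ with integer coefficients. Each piece is either concave or strictly convex. Linear pieces count as concave.

\paragraph{Art galleries.}
Guarding a polygon is $\exists\rr$-complete when the guards, or the points to be seen, may lie in the interior and neither is restricted to the vertices \cite{AAM,StadePB}. Stade \cite{Stade} showed that the problem drops to NP when both lie on the boundary. Once the combinatorial structure of a solution has been guessed, what remains is an instance of $\MM$-2SAT. He proved that $\MM$-2SAT is in NP and can be solved in time $N^{O(\log N)}$ on inputs of length $N$. In particular, it is not NP-hard unless all of NP has quasi-polynomial algorithms.

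\paragraph{Three questions.}
Stade's paper ends with three questions. Is $\MM$-2SAT in P? Are more general two-variable constraints in NP, perhaps in a model with stronger arithmetic? Can a composition of two monotone polynomials of degree $n$ have a superlinear number of fixed points? We answer the first and the third, and we answer the second for positive instances with polynomial constraints. See Table~\ref{tab}.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|}
\hline
Pieces of the functions & Complexity\\
\hline
Linear & P \cite{BM}\\
Concave fractional linear & P [{\bf this paper}]\\
Fractional linear & NP, time $N^{O(\log N)}$ \cite{Stade}\\
Linear, plus one strictly convex constraint & $\BNL$-hard, W[1]-hard [{\bf this paper}]\\
Polynomial, positive instances & $\NPP$ [{\bf this paper}]\\
\hline
\end{tabular}
\caption{Complexity of $\FF$-2SAT. W[1]-hardness means that a polynomial-time algorithm would give $\mathrm{FPT}=\mathrm{W}[1]$.}
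\label{tab}
\end{table}

\subsection{Background and related work}

\paragraph{Linear constraints.}
Linear systems with two variables per inequality can be solved in polynomial time by studying paths and cycles of constraints \cite{AS}, and even in strongly polynomial time \cite{Meg,HN}. Bodirsky and Mamino \cite{BM} extended this to all semilinear constraints that are closed under medians, which covers $\FF$-2SAT for piecewise linear functions. Our algorithm uses the cycle method of \cite{AS} and the median closure of \cite{BM}. It also uses the doubling of variables from \cite{HMNT} and the way of committing to a choice in the 2SAT algorithm of \cite{EIS}.

\paragraph{Parametric shortest paths.}
If edge lengths depend linearly on a parameter, the length of a shortest path is a piecewise linear function of that parameter. Carstensen \cite{Car} showed that it can have $n^{\Omega(\log n)}$ pieces. Mulmuley and Shah \cite{MulS} simplified her construction, and Gajjar and Radhakrishnan \cite{GR} made it planar. These are bounds on the size of a function, and they do not by themselves make a decision problem hard. We borrow their recursive layout, in which copies of a smaller graph are traversed forwards and backwards with a shift in between. Our way of computing in a register and then restoring it is in the spirit of Ben-Or and Cleve \cite{BC}.

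\paragraph{Limited nondeterminism.}
We write $\BNL$ for the class of problems whose yes-instances of length $N$ have witnesses of $O(\log^2N)$ bits that can be checked in nondeterministic logarithmic space, with two-way access to the witness. This is one of the guess-then-check classes of Cai and Chen \cite{CC}. It contains the problems of finding a clique of size $\log N$, finding a smallest dominating set in a tournament, and computing the VC dimension, all studied by Papadimitriou and Yannakakis \cite{PY}. We do not assume the exponential-time hypothesis. See \cite{SH} for its recent refutation and for weaker hypotheses of the kind that we use.

\paragraph{$\exists\rr$ and PosSLP.}
Miltzow and Schmiermann \cite{MS} showed that addition together with curved constraints typically gives $\exists\rr$-hardness. They conjecture that constraints on two variables are not enough. The problem PosSLP asks whether the integer computed by an arithmetic circuit is positive. With an oracle for it, one can compare rational numbers given by circuits in polynomial time \cite{ABKM}. So $\NPP$ is NP with exact arithmetic at unit cost. It is contained in $\exists\rr$, and the two are not known to be equal.

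\paragraph{Complex dynamics.}
Khavinson and \'Swi\k{a}tek \cite{KS} bounded the number of zeros of a harmonic polynomial using Fatou's theorem that attracting fixed points attract critical points. Our count of fixed points uses the same idea. For the quantitative version we add an argument of Wiman--Valiron type \cite{Hay}, and the technique of approaching a cluster of zeros by applying Newton's method to a derivative \cite{GLSY}.

\subsection{Our results}

Our main result is a dichotomy.

\begin{theorem}\label{thm:main}
Let $\FF\subseteq\MM$ contain all increasing affine functions with rational coefficients.
\begin{enumerate}
\item If every piece of every function in $\FF$ is concave, then $\FF$-2SAT is in P.
\item Otherwise $\FF$-2SAT is $\BNL$-hard under polynomial-time many-one reductions. This holds even for positive instances in which all constraints but one are affine.
\end{enumerate}
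\end{theorem}

The same reduction shows that Stade's running time is close to the truth.

\begin{corollary}\label{cor:time}
If $\MM$-2SAT is in P, then $\mathrm{FPT}=\mathrm{W}[1]$. If it can be solved in time $N^{O((\log N)^{1-\epsilon})}$ for some $0<\epsilon\le1$, then 3SAT on $m$ variables can be solved in time $2^{O(m^{1-\epsilon/2})}$.
\end{corollary}

In the reduction, one real variable $t$ holds the whole witness in its digits. Each path through a graph of affine constraints, closed up by the one curved constraint, forbids an interval of values of $t$. In Section~\ref{sec:paths} we build a graph in which a path can forbid anything only if it has read the digits of $t$ correctly. In Section~\ref{sec:hard} we arrange that the forbidden intervals cover everything except the valid witnesses. Section~\ref{sec:alg} contains the algorithm for concave pieces.

Section~\ref{sec:poly} treats polynomials. The degree of a composition grows exponentially with its length, but we show that the number of fixed points grows only linearly.

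\begin{theorem}\label{thm:fixed}
Let $f_1,\dots,f_m$ be nonconstant real polynomials, and let $K=\sum_i(\deg f_i-1)$. If $F=f_1\circ\dots\circ f_m$ is not the identity, then it has at most $2K+1$ fixed points in any interval on which it is monotone.
\end{theorem}

For two polynomials of degree at most $n$, the bound is $4n-3$. Now let $\mathcal P$ be the class of increasing bijections that are piecewise polynomial, with rational coefficients and breakpoints. Each piece is given by the list of all its coefficients.

\begin{theorem}\label{thm:poly}
For positive instances, $\mathcal P$-2SAT is in $\NPP$. In particular, it is not $\exists\rr$-hard unless $\exists\rr=\NPP$.
\end{theorem}

We do not know how to allow negated variables in Theorem~\ref{thm:poly}, so the conjecture of Miltzow and Schmiermann remains open in general.

\section{Paths that read digits}\label{sec:paths}

A \emph{network} is a directed acyclic graph in which each edge $e$ has two rational weights $\sigma(e)$ and $q(e)$. For a path $\pi$, let $\sigma(\pi)$ and $q(\pi)$ be the sums of the weights along it. We call $\sigma(\pi)$ the \emph{center} of $\pi$ and $\ex(\pi)=q(\pi)-\sigma(\pi)^2$ its \emph{excess}. Its cost at $t\in\rr$ is
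\[\cost_\pi(t)=t^2-2\sigma(\pi)t+q(\pi)=(t-\sigma(\pi))^2+\ex(\pi).\]
We write $cN$ for the network $N$ with all weights multiplied by $c$. Suppose that $\frac1TN_1,\dots,\frac1TN_T$ are joined in series and that $\pi$ follows a path $\pi_i$ of each $N_i$. Then
\begin{equation}\label{eq:var}
\sigma(\pi)=\frac1T\sum_i\sigma(\pi_i),\qquad
\ex(\pi)=\frac1T\sum_i\ex(\pi_i)+\frac1T\sum_i\bigl(\sigma(\pi_i)-\sigma(\pi)\bigr)^2 .
\end{equation}
Thus any disagreement between the centers of the parts adds to the excess.

Fix $k\ge1$, an alphabet $\Sigma=\{0,\dots,n-1\}$ and an integer $R\ge kn$. Put $M=20R$ and $\eta_j=M^{-j}$. For a string $a$ of $j$ digits in base $M$, let $s(a)=\sum_{i\le j}a_i\eta_i$. If $a$ and $b$ are different strings of length $j$, then $|s(a)-s(b)|\ge\eta_j$.

\subsection{The gadgets}

We define networks $A_j^\lambda$ and $B_j^\lambda$, where $\lambda$ is a rational parameter. Each has input vertices and output vertices numbered $0,\dots,R$. We think of this number as the content of a register.

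\begin{itemize}
\item $B_0^\lambda$ has an edge from input $r$ to output $r$ for each $r$, with $\sigma=\lambda r$ and $q=(\lambda r)^2$.
\item For $j\ge1$, put $\alpha=2\lambda-2\eta_j$ and $\beta=2\eta_j$. The network $A_j^\lambda$ consists of $\frac12B_{j-1}^\alpha$ followed by $\frac12B_{j-1}^\beta$. Whenever $r'-r\in\Sigma$, a \emph{step edge} joins output $r$ of the first to input $r'$ of the second. It has $\sigma=0$ and $q=-(\alpha r-\beta r')^2/4$.
\item For $j\ge1$, the network $B_j^\lambda$ consists of two copies of $\frac12A_j^\lambda$ glued along their outputs, with the edges of the second copy reversed. The inputs of the second copy become the outputs of $B_j^\lambda$.
\end{itemize}

Both networks have $O(4^jRn)$ edges. For $a\in\Sigma^j$ and $r+a_1+\dots+a_j\le R$, we define the \emph{honest path} of type $(r,a)$. In $B_0^\lambda$ it is the edge leaving $r$. In $A_j^\lambda$, write $a=(b,a_j)$. The honest path follows the honest path of type $(r,b)$, steps from $r$ to $r+a_j$, and follows the honest path of type $(r+a_j,b)$. In $B_j^\lambda$ it follows the honest path of type $(r,a)$ in $A_j^\lambda$ and then retraces it in the second copy. So an honest path through $A_j^\lambda$ adds $a_j$ to the register, and an honest path through $B_j^\lambda$ restores the register.

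\begin{lemma}\label{lem:gadget}
Let $|\lambda|\le4\eta_{j+1}$. In $A_j^\lambda$ and in $B_j^\lambda$, the honest path of type $(r,a)$ has center $s(a)+\lambda r$ and excess $0$. Every other path from an input to an output has excess at least $\eta_j^2$ in $A_j^\lambda$, and at least $\eta_j^2/16$ in $B_j^\lambda$.
\end{lemma}

\begin{proof}
We use induction on $j$. The claim is clear for $B_0^\lambda$.

Consider $A_j^\lambda$. Since $|\alpha|\le4\eta_j$ and $\beta=2\eta_j$, the claim holds for its two halves. A path $\pi$ consists of a path $\pi_1$, a step from $r$ to $r'$, and a path $\pi_2$. Put $\Delta=\alpha r-\beta r'$, so that $|\Delta|\le6R\eta_j=0.3\,\eta_{j-1}$. By \eqref{eq:var},
\[\ex(\pi)=\frac{\ex(\pi_1)+\ex(\pi_2)}2+\frac{(\sigma(\pi_1)-\sigma(\pi_2))^2-\Delta^2}4 .\]
If $\pi_1$ or $\pi_2$ is not honest, this is at least $(\frac1{32}-\frac{0.09}4)\eta_{j-1}^2\ge\eta_j^2$, because $M^2\ge400$. Otherwise they have types $(r,b)$ and $(r',b')$, and
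\[\sigma(\pi_1)-\sigma(\pi_2)=s(b)-s(b')+\Delta.\]
If $b\ne b'$, the excess is at least $\frac14(0.7^2-0.3^2)\eta_{j-1}^2\ge\eta_j^2$. If $b=b'$, then $\pi$ is honest and has excess $0$. Its center is
\[s(b)+\tfrac12(\alpha r+\beta r')=s(b)+(r'-r)\eta_j+\lambda r,\]
as claimed.

Now consider $B_j^\lambda$. A path is given by two paths of $A_j^\lambda$ that end at the same output. If one of them is not honest, the excess is at least $\eta_j^2/2$. Otherwise they have types $(r,a)$ and $(r',a')$, with $r+a_j=r'+a'_j$. If $a\ne a'$, their centers differ by at least $\eta_j-|\lambda|R\ge0.8\,\eta_j$, so the excess is at least $0.16\,\eta_j^2$. If $a=a'$, then $r=r'$ and the path is honest, with the stated center and excess.
\end{proof}

\subsection{Simulating a branching program}

A \emph{branching program} on inputs $a\in\Sigma^k$ is a directed acyclic graph with a source and a sink, in which each edge carries a test of the form $a_i=d$. Parallel edges are allowed. We require all source-sink paths to have the same length $T\ge1$. The program \emph{accepts} $a$ if all tests on some source-sink path hold, and \emph{rejects} $a$ otherwise. From now on we take $R=\max(kn,T)$.

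A network with a source and a sink \emph{represents} a set $X\subseteq\Sigma^j$ if the following two conditions hold.
\begin{itemize}
\item The centers of its source-sink paths of excess $0$ are exactly the numbers $s(a)$ with $a\in X$.
\item Every other source-sink path has excess at least $\eta_{j+1}^2$.
\end{itemize}
By Lemma~\ref{lem:gadget}, the network $B_j^0$, with input $0$ as its source and output $0$ as its sink, represents $\Sigma^j$ for each $j\le k$.

\begin{lemma}\label{lem:bp}
The set of strings accepted by a branching program with $S$ edges is represented by a network with $O(4^kRnS)$ edges.
\end{lemma}

\begin{proof}
The network $B_k^0$ begins with a scaled copy of $A_k^0$, which begins with a scaled copy of some $B_{k-1}^\alpha$, and so on. So for each $i\le k$ it begins with a scaled copy of some $A_i^\lambda$. The honest path of type $(0,a)$ leaves this copy at output $a_i$. Delete all outputs of this copy except output $d$, and call the resulting network $B[i,d]$. The honest paths from $0$ to $0$ that survive are exactly those with $a_i=d$.

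Replace each edge of the program that tests $a_i=d$ by a copy of $\frac1TB[i,d]$, attached at input $0$ and output $0$. A source-sink path now consists of $T$ paths of $B_k^0$, and we apply \eqref{eq:var}. If one of the parts is not honest, the excess is at least $\eta_k^2/(16T)$. If all are honest but two have different strings, it is at least $\eta_k^2/(2T)$. Both bounds exceed $\eta_{k+1}^2$. If all parts are honest with the same string $a$, the center is $s(a)$ and the excess is $0$. A path of this last kind exists exactly when the program accepts $a$.
\end{proof}

\section{Hardness of $\MM$-2SAT}\label{sec:hard}

\subsection{Covering the unit interval}

The centers $s(a)$ are sparse in $[0,1]$. We must forbid the gaps between them, as well as the accepted strings. Put $\theta=\eta_{k+1}/4$.

\begin{lemma}\label{lem:cover}
From a branching program with $S$ edges we can compute, in time $4^k\operatorname{poly}(S,n,k)$, a network $H$ with a source and a sink that has the following properties.
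\begin{enumerate}
\item If the program accepts every string, then for each $t\in[0,1]$ some source-sink path has cost at most $-\theta^2$ at $t$.
\item If it rejects some string, then for some $t\in[0,1]$ every source-sink path has cost at least $\theta^2$ at $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $0\le j<k$, let $X_j=\Sigma^j$ and $D_j=\{n,\dots,M-1\}$. Let $X_k$ be the set of accepted strings, and let $D_k=\{0,\dots,M-1\}$. For each $j\le k$ we have a network $N_j$ that represents $X_j$. For a string $b$ of $i$ digits in base $M$, let $I(b)=[s(b),s(b)+\eta_i]$. We call the intervals $I(a,d)$ with $a\in X_j$ and $d\in D_j$ \emph{forbidden}.

For each $j\le k$ and $d\in D_j$, put $c=(d+\frac12)\eta_{j+1}$ and $\rho=\frac12\eta_{j+1}+\theta$. Take a copy of $N_j$ and replace each weight $q(e)$ by $q(e)+2c\sigma(e)$. Join a common source to the source of this copy by an edge with $\sigma=c$ and $q=c^2-\rho^2$. Finally, identify the sinks of all the copies. This is $H$. A path $\pi$ of $N_j$ becomes a path of $H$ with cost
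\begin{equation}\label{eq:shift}
(t-c-\sigma(\pi))^2+\ex(\pi)-\rho^2 .
\end{equation}
If $\ex(\pi)=0$, then $c+\sigma(\pi)$ is the midpoint of a forbidden interval of length $\eta_{j+1}$. Every forbidden interval arises in this way. All weights are integer multiples of $\eta_{k+1}^2/(4^{k+2}T)$ and have polynomially many bits, so the time bound holds.

Suppose that every string is accepted, and expand $t\in[0,1]$ in base $M$. Either one of its first $k$ digits is outside $\Sigma$, and we look at the first such digit, or these digits form a string in $X_k$. In both cases $t$ lies in a forbidden interval. For the corresponding path, \eqref{eq:shift} is at most $(\rho-\theta)^2-\rho^2\le-\theta^2$.

Suppose that $a$ is rejected, and let $t$ be the midpoint of $I(a)$. No forbidden interval meets the interior of $I(a)$, so $t$ is at distance at least $\eta_k/2\ge2\theta$ from each of them. If $\ex(\pi)=0$, then \eqref{eq:shift} is therefore at least $(\rho+\theta)^2-\rho^2\ge\theta^2$. Otherwise it is at least $\eta_{j+1}^2-\rho^2\ge\frac7{16}\eta_{j+1}^2\ge\theta^2$.
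\end{proof}

\subsection{From paths to constraints}

Composing maps that are close to the identity adds their displacements, up to a small error. Affine maps will supply the terms $q-2\sigma t$ of the cost, and the curved constraint will supply $t^2$.

\begin{theorem}\label{thm:reduction}
Fix an increasing bijection $f$ that is $C^3$ near a rational point $y_0$. Suppose that $f(y_0)$, $f'(y_0)$ and $f''(y_0)$ are rational and that the last two are positive. From a branching program on $\Sigma^k$ with $S$ edges we can compute, in time $4^k\operatorname{poly}(S,n,k)$, a positive instance that is satisfiable if and only if the program rejects some string. One of its constraints has the form $x\le f(y)$, and all the others are affine.
\end{theorem}

\begin{proof}
For a small rational $\epsilon>0$, put $h=2\epsilon f'(y_0)/f''(y_0)$ and
\[g(y)=\frac{f(y_0+hy)-f(y_0)}{hf'(y_0)} .\]
The function $g$ is increasing. By Taylor's theorem there are constants $C,\epsilon_0>0$, depending only on $f$ and $y_0$, such that
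\[|g(y)-y-\epsilon y^2|\le C\epsilon^2\qquad\text{for }y\in[-1,2]\text{ and }\epsilon\le\epsilon_0.\]
We can express $x\le g(y)$ using two new variables with large enough ranges, by the constraints
\[y'\le y_0+hy,\qquad x'\le f(y'),\qquad x\le\frac{x'-f(y_0)}{hf'(y_0)} .\]

Take $H$ from Lemma~\ref{lem:cover} and delete the vertices that cannot be reached from the source. Put $W=1+\sum_e(|q(e)|+4|\sigma(e)|)$. Choose $\epsilon\le\epsilon_0$, with polynomially many bits, such that $(C+4)W^2\epsilon<\theta^2$. Create a variable $x_v$ for each vertex $v$. Its range is $[0,1]$ for the source and $[-1,2]$ for every other vertex. For each edge $e$ from $u$ to $v$, add the constraint
\[x_v\le\phi_e(x_u),\qquad\text{where }\phi_e(x)=x+\epsilon\bigl(q(e)-2\sigma(e)x\bigr).\]
Each $\phi_e$ is increasing, since $\epsilon W<1$. Finally, add the constraint $x_{\rm source}\le g(x_{\rm sink})$.

Let $\phi_\pi$ be the composition of the maps along a path $\pi$ that starts at the source, and let $t\in[0,1]$. By induction along the path, all intermediate values lie within $\epsilon W$ of $t$, and hence in $[-1,2]$. Replacing these values by $t$ in the displacements gives
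\[\bigl|\phi_\pi(t)-t-\epsilon(q(\pi)-2\sigma(\pi)t)\bigr|\le\epsilon^2W^2 .\]
We also have $|\phi_\pi(t)^2-t^2|\le3\epsilon W$. Therefore
\begin{equation}\label{eq:approx}
\bigl|g(\phi_\pi(t))-t-\epsilon\cost_\pi(t)\bigr|\le(W^2+3W+C)\epsilon^2<\epsilon\theta^2 .
\end{equation}

In any solution, $t=x_{\rm source}$ satisfies $t\le g(\phi_\pi(t))$ for every source-sink path $\pi$. If the program accepts every string, this contradicts \eqref{eq:approx} and the first part of Lemma~\ref{lem:cover}.

If the program rejects a string, take $t$ from the second part of that lemma. Let $x_v$ be the minimum of $\phi_\pi(t)$ over all paths $\pi$ from the source to $v$. These values lie in their ranges and satisfy the edge constraints. By \eqref{eq:approx}, they satisfy the last constraint too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 2, and of Corollary~\ref{cor:time}]
Any rational point in the interior of a strictly convex piece can serve as $y_0$, so Theorem~\ref{thm:reduction} applies.

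Suppose that a branching program with $S$ edges reads $m$ bits. Group the bits into $k=\lceil\sqrt m\,\rceil$ digits of $k$ bits each, so that $n=2^k$. Replace each test of a bit by parallel edges, one for each value of its digit that passes the test. The reduction then takes time $2^{O(\sqrt m)}\operatorname{poly}(S)$.

Now take a problem in $\BNL$. Since NL is closed under complement \cite{Imm,Sze}, there is a nondeterministic logspace machine that accepts exactly the invalid witnesses. For a fixed input of length $N$, its configuration graph, layered by time and padded, is a branching program of polynomial size. This program reads $m=O(\log^2N)$ bits, and it rejects some string exactly when the input is a yes-instance. The reduction runs in polynomial time, which proves part 2 of Theorem~\ref{thm:main}.

For $k$-Clique, let $\Sigma$ be the vertex set of the graph. For all $i<j$ and all vertices $u,v$ that are equal or nonadjacent, include a source-sink path with the two tests $a_i=u$ and $a_j=v$. The rejected strings are the $k$-cliques. So a polynomial-time algorithm for $\MM$-2SAT would solve $k$-Clique in time $2^{O(k)}n^{O(1)}$.

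For 3SAT, include one path for each clause, which tests that its three literals are false. The rejected strings are the satisfying assignments. The resulting instance has length $N=2^{O(\sqrt m)}$, and $N^{O((\log N)^{1-\epsilon})}=2^{O(m^{1-\epsilon/2})}$.
\end{proof}

\section{An algorithm for concave pieces}\label{sec:alg}

In this section all pieces are concave. The functions themselves need not be concave, since they may have convex corners.

We compute exactly with \emph{quadratic numbers}, that is, real algebraic numbers of degree at most $2$. Breakpoints are quadratic, and we allow the endpoints of ranges to be quadratic too. Such numbers can be compared in polynomial time, and two different ones with $b$ bits differ by at least $2^{-O(b)}$. Pieces compose by multiplication of $2\times2$ matrices. So applying polynomially many pieces, or their inverses, to a quadratic number gives a quadratic number with polynomially many bits.

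\subsection{Positive instances}

We view a constraint $x_w\le f_e(x_v)$ as an edge $e$ from $v$ to $w$. For a walk $P$ from $v$ to $w$, let $f_P$ be the composition of the functions along $P$. Every solution satisfies $x_w\le f_P(x_v)$.

\begin{lemma}\label{lem:positive}
Positive instances with concave pieces can be decided in polynomial time.
\end{lemma}

\begin{proof}
Let there be $n$ variables, and call a walk \emph{short} if it has at most $n$ edges. Cut the range of each variable $v$ into closed \emph{cells} at the breakpoints of the functions on the edges leaving $v$. We maintain a current cell $[\ell_v,u_v]$ for each $v$, starting with the highest one. The invariant is that every solution has $x_v\le u_v$.

Each phase either finds a solution, or finds a variable $w$ such that every solution has $x_w<\ell_w$. In the second case we move $w$ to its next lower cell, or report that there is no solution if there is no such cell. So the number of phases is polynomial. We now describe one phase.

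\emph{Thresholds.} Let $\tau_v$ be the maximum of $f_P^{-1}(\ell_w)$ over all short walks $P$ from $v$ to any $w$, including the empty walk. We compute $\tau_v$, together with a walk that attains it, by $n$ rounds of the Bellman--Ford algorithm. If we learn that every solution has $x_v<\tau_v$, then every solution has $x_w<\ell_w$ at the end of this walk, and the phase is over. In particular, we may assume that $\tau_v\le u_v$ for all $v$.

\emph{Cycles.} For an edge $e$ into $w$, put $h_e(t)=\min(f_e(t),u_w)$, and let $h_P$ be the composition of these functions along $P$. Every solution satisfies $x_w\le h_P(x_v)$. The value $h_P(t)$ is the minimum of $f_P(t)$ and the numbers $f_{P'}(u_z)$, where $P'$ is a proper suffix of $P$ and $z$ is its first vertex. Hence, for a short walk that starts with $t\in[\tau_v,u_v]$, all intermediate values lie in the current cells. On its cell each $h_e$ is concave and nondecreasing. So $h_P$ is concave on $[\tau_v,u_v]$.

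For each short closed walk $C$ at $v$, it follows that
\[J_C=\{t\in[\tau_v,u_v]:h_C(t)\ge t\}\]
is a closed interval, possibly empty. Let $Z_v$ be the intersection of $[\tau_v,u_v]$ with all these intervals. Every solution has either $x_v\in Z_v$ or $x_v<\tau_v$.

\emph{Computing $Z_v$.} On $[\tau_v,u_v]$, the function $h_C$ is a single fractional linear function up to the first point at which some bound $u_w$ takes effect, and it is constant from there on. So we can compute $J_C$ from $C$. Its endpoints lie in a set $\mathcal Q$ of quadratic numbers of polynomially bounded size, which we take to contain $\tau_v$ and $u_v$. Different elements of $\mathcal Q$ are at least $\delta=2^{-\operatorname{poly}}$ apart. Given $t\in[\tau_v,u_v]$, the Bellman--Ford algorithm either confirms that $t\in Z_v$ or finds a walk $C$ with $t\notin J_C$.

Keep an interval $J\supseteq Z_v$ with endpoints in $\mathcal Q$. Test a rational number of polynomial size in the middle third of $J$, and if the test fails, replace $J$ by $J\cap J_C$. After polynomially many tests we have found a point $z\in Z_v$, or $J$ has at most one point, which we test directly.

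Given $z\in Z_v$, keep a number $b\in\mathcal Q$ with $z\le\max Z_v\le b$, and test a point $t$ in the middle third of $[z,b]$. On success, replace $z$ by $t$. On failure, replace $b$ by $\max J_C$, which is less than $t$. Once $b-z<\delta$, we have $b=\max Z_v$. We find $\min Z_v$ in the same way.

If some $Z_v$ is empty, the phase is over. Otherwise write $Z_v=[a_v,b_v]$. Every solution has $x_v\le b_v$.

\emph{Propagation.} Let $y^i_w$ be the minimum of $f_P(b_v)$ over all walks $P$ with at most $i$ edges from any $v$ to $w$. Every solution is bounded above by $y^n$, which we compute by the Bellman--Ford algorithm. If $y^n_v<a_v$ for some $v$, then every solution has $x_v<\tau_v$, and the phase is over. Otherwise $a\le y^n\le b$. We claim that in this case $y^n=y^{n-1}$, which means that $y^n$ is a solution.

Suppose that $y^n_w<y^{n-1}_w$. Then $y^n_w$ is attained by a walk $v_0,\dots,v_n=w$, with values $t_0=b_{v_0},t_1,\dots,t_n$, and no shorter walk does as well. We have $t_i\ge y^n_{v_i}\ge a_{v_i}$. We also have $t_i\le b_{v_i}$, since otherwise we could start the walk at $v_i$. So $t_i\in Z_{v_i}$ for all $i$. Some vertex is repeated, say $v_i=v_j$ with $i<j$. The closed walk $C$ between the two visits gives $t_j=f_C(t_i)\ge h_C(t_i)\ge t_i$. Removing $C$ gives a shorter walk that does at least as well, a contradiction.
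\end{proof}

\subsection{Negated variables}

Put $\widetilde f(t)=-f^{-1}(-t)$. If the pieces of $f$ are concave, then so are those of $\widetilde f$. The \emph{double} of an instance $\Gamma$ is the following positive instance. It has an independent variable $U_x$ for each literal $x$, with the same range as $x$. For each constraint $x\le f(y)$ of $\Gamma$, it has the two constraints $U_x\le f(U_y)$ and $U_{-y}\le\widetilde f(U_{-x})$.

A solution of $\Gamma$ gives a solution of its double. In the other direction, given a solution $U$ of the double, put $L_x=-U_{-x}$. Then $L_x$ lies in the range of $x$, and each constraint $x\le f(y)$ of $\Gamma$ gives
\begin{equation}\label{eq:double}
U_x\le f(U_y)\qquad\text{and}\qquad L_x\le f(L_y).
\end{equation}

\begin{lemma}\label{lem:double}
Let $\Gamma'$ be obtained from $\Gamma$ by shrinking ranges, and suppose that the double of $\Gamma'$ is satisfiable. Then $\Gamma'$ is satisfiable if either of the following holds.
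\begin{enumerate}
\item $\Gamma$ is satisfiable.
\item In each constraint $x\le f(y)$ of $\Gamma'$, the function $f$ is concave on the range of $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U$ solve the double of $\Gamma'$. In the first case, take a solution $z$ of $\Gamma$ and put $z'_x=\operatorname{median}(L_x,z_x,U_x)$. In the second case, put $z'_x=(L_x+U_x)/2$. In both cases $z'_{-x}=-z'_x$. Also $z'_x$ lies between $L_x$ and $U_x$, and so it is in the range of $x$. The inequality $z'_x\le f(z'_y)$ follows from \eqref{eq:double}. In the first case this is because the median is monotone and commutes with $f$, and in the second it is by concavity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 1]
Suppose that in some constraint $x\le f(y)$, a breakpoint $b$ of $f$ lies in the interior of the range of $y$. Restrict this range to $y\le b$, and test the double using Lemma~\ref{lem:positive}. If the double is satisfiable, keep the restriction. This preserves satisfiability by the first case of Lemma~\ref{lem:double}. If not, then no solution has $y\le b$, and we restrict to $y\ge b$ instead.

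After at most one test for each breakpoint, we reach the second case of Lemma~\ref{lem:double}. One more test of the double then decides the instance.
\end{proof}

\section{Polynomial constraints}\label{sec:poly}

\subsection{Counting fixed points}

We use the following theorem of Fatou \cite[\S8 and \S10]{Mil}. If $G$ is a complex polynomial of degree at least $2$ and $r$ is a fixed point with $|G'(r)|<1$ or $G'(r)=1$, then the orbit of some critical point of $G$ converges to $r$.

Let $F$ and $K$ be as in Theorem~\ref{thm:fixed}. By the chain rule, each complex critical value of $F$ has the form
\begin{equation}\label{eq:crit}
f_1\circ\dots\circ f_i(\zeta),\qquad\text{where }f_i'(\zeta)=0 .
\end{equation}
So $F$ has at most $K$ critical values, although it may have exponentially many critical points.

\begin{lemma}\label{lem:fatou}
If $\deg F\ge2$ and $\delta\in\mathbb C$, then $F-\delta$ has at most $K$ complex fixed points at which $|F'|<1$ or $F'=1$.
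\end{lemma}

\begin{proof}
The polynomial $F-\delta$ has at most $K$ critical values. Each such fixed point is the limit of the orbit of one of them, and an orbit has at most one limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
If $F$ is affine, or is decreasing on the interval, there is at most one fixed point. Otherwise $F'\ge0$ on the interval, so by Lemma~\ref{lem:fatou} all but $K$ of the fixed points in it have $F'>1$. Two consecutive fixed points cannot both have $F'>1$, since $F(x)-x$ would change sign between them. So there are at most $K+1$ fixed points with $F'>1$.
\end{proof}

To approximate a fixed point we also need to control the complex fixed points near it. For a nonzero polynomial $g(z)=\sum_ja_jz^j$, call $j$ \emph{dominant at radius $\varrho$} if it maximizes $|a_j|\varrho^j$.

\begin{lemma}\label{lem:dominant}
Let $D=\deg F\ge2$ and $L=50(K+\ln D)$. Let $r$ be a fixed point of $F$ with $|F'(r)|\le1$, at distance $\rho>0$ from the nearest critical value. Put $g(z)=F(r+z)-r-z$. Then there is a radius $\varrho$ with $\rho e^{-O(L^2)}\le\varrho\le\rho$ at which every dominant index of $g$ is at most $2L$.
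\end{lemma}

\begin{proof}
The branch of $F^{-1}$ that fixes $r$ is defined and injective on the open disc of radius $\rho$ about $r$. Its derivative at $r$ has modulus at least $1$. By Koebe's quarter theorem, its image contains the disc of radius $\rho/4$ about $r$. So $|g|\le2\rho$ for $|z|\le\rho/4$, and the Schwarz lemma gives $|g(z)|\le8|z|$ there.

Let $b(t)=\ln\max_{|z|=e^t}|g(z)|$. This function is convex by the three-circles theorem. Its slopes lie in $[1,D]$, because $g(0)=0$ and $\deg g=D$. Consider consecutive intervals of length $2$, going left from $\ln(\rho/4)$. The slope can change by a factor of more than $1+\frac1{100L}$ on at most $200L\ln D$ of them. So we find an interval $[t-1,t+1]$, with
\[\ln(\rho/4)-O(L^2)\le t\le\ln(\rho/4)-1,\]
on which all slopes lie in $[\nu,\nu+\frac\nu{100L}]$ for some $\nu\le D$.

We claim that $\nu<L$. Suppose not. Choose $z_0$ with $|z_0|=e^t$ and $|g(z_0)|=e^{b(t)}$, and define $\varphi$ by
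\[g(z_0e^{w/\nu})=g(z_0)\,e^w\varphi(w).\]
Then $\varphi(0)=1$. For $|w|\le L$ we have
\[\ln|\varphi(w)|\le b(t+\operatorname{Re}w/\nu)-b(t)-\operatorname{Re}w\le0.01 .\]
The Schwarz--Pick lemma, applied to $e^{-0.01}\varphi$, gives $|\varphi-1|\le0.03$ for $|w|\le L/2$. Cauchy's estimate then gives $|\varphi'|\le0.03$ for $|w|\le L/2-1$.

Choose $w_0=-L/4+i\omega$, with $|\omega|\le\pi$, so that $\delta=g(z_0)e^{w_0}$ is a negative real multiple of $z_0$. For $0\le j\le K$, put $w_j=w_0+2\pi ij$. Since $L\ge50K$, we have $|w_j|\le L/2-2$. On the circle $|w-w_j|=\frac12$ we have
\[|e^{w-w_j}-1|\ge0.35\qquad\text{and}\qquad|e^{w-w_j}(\varphi(w)-1)|\le0.05.\]
By Rouch\'e's theorem, $e^{w-w_j}\varphi(w)=1$ for some $w$ inside this circle. The point $z=z_0e^{w/\nu}$ then satisfies $g(z)=\delta$. These $K+1$ points are distinct, because $|w/\nu|\le\frac12$. At each of them,
\[g'(z)=\nu\,\frac\delta{z_0}\,e^{-w/\nu}\Bigl(1+\frac{\varphi'(w)}{\varphi(w)}\Bigr).\]
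This number has argument within $\pi/3$ of $\pi$, and its modulus is positive and at most $14De^{-L/4}<1$. Hence $|1+g'(z)|<1$. So the points $r+z$ are $K+1$ fixed points of $F-\delta$ with $|F'|<1$. This contradicts Lemma~\ref{lem:fatou} and proves the claim.

Take $\varrho=e^{t-1}$. By the claim, $b(t)\le b(t-1)+L+1$. So Cauchy's estimate gives $|a_j|\varrho^j\le e^{L+1-j}e^{b(t-1)}$. A dominant term is at least $e^{b(t-1)}/D$, so its index is at most $L+1+\ln D\le2L$.
\end{proof}

\subsection{Approximating fixed points by circuits}

Our circuits start from the constants $1$ and $i$ and use the operations $+,-,\times,\div$. Only the existence of small circuits matters here, since they will be guessed.

Suppose that the output of a circuit is within $\varrho$ of $r$, where $|\log_2\varrho|\le2^{N+1}$. With $O(N+b)$ more gates we can get within $2^{-b}\varrho$ of $r$. Indeed, it suffices to add $(u+iv)2^e$, where $e=\lfloor\log_2\varrho\rfloor-b$ and $u,v$ are suitable integers with $O(b)$ bits. The power $2^e$ is computed by repeated squaring. We call this step a \emph{correction}.

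\begin{lemma}\label{lem:newton}
Let $G$ be a nonzero polynomial, computed by a circuit of size $S$ that divides only by constants, and let $G(r)=0$. Suppose that $G(r+z)=\sum_ja_jz^j$ has a dominant index $m\le d$ at a radius $\varrho\le2^{2^N}$. Then a circuit whose output is within $\varrho$ of $r$ can be extended by $\operatorname{poly}(S,d,N)$ gates to one whose output is within $2^{-2^N}$ of $r$.
\end{lemma}

\begin{proof}
We may assume that $\varrho>2^{-2^N}$. Put $\varrho'=\max_{j<m}|a_j/a_m|^{1/(m-j)}$, so that $\varrho'\le\varrho$. If $\varrho'>0$, then some index $j<m$ is dominant at radius $\varrho'$. We show how to get within $\max(\varrho',2^{-2^N})$ of $r$ with $\operatorname{poly}(S,d,N)$ gates. Repeating this at most $d$ times proves the lemma.

Put $\Lambda=\varrho/m$ and
\[p(z)=\frac{G^{(m-1)}(r+z)}{m!\,a_m}=\sum_jc_jz^j,\qquad c_j=\frac1m\binom{m-1+j}j\frac{a_{m-1+j}}{a_m} .\]
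Then $|c_0|\le\varrho'$ and $c_1=1$. For $j\ge2$ we have $|c_j|\le\Lambda^{1-j}$, because $m$ is dominant and the binomial coefficient is at most $m^j$. For $|z|\le\Lambda/16$, summing the series gives
\[|p'(z)|\ge\tfrac12\qquad\text{and}\qquad|zp'(z)-p(z)|\le\varrho'+2|z|^2/\Lambda .\]
So one step of Newton's method for $G^{(m-1)}$ turns an error $z$ into an error of modulus at most $\max(4\varrho',8|z|^2/\Lambda)$. A step takes $O(Sd^2)$ gates, since the derivatives can be found by evaluating the circuit on truncated power series.

Start with a correction that makes $|z|\le\Lambda/16$. Then apply Newton steps for as long as $|z|>4\varrho'$. Each step either ends this loop or at least squares the quantity $8|z|/\Lambda\le\frac12$. After at most $N+1$ steps, we have $|z|\le4\varrho'$ or $|z|\le2^{-2^N}$. If necessary, one more correction removes the factor $4$.
\end{proof}

Suppose now that the $f_i$ have rational coefficients and total bit size at most $s$. Call a number \emph{approximable} if, for every $N$, it is within $2^{-2^N}$ of the output of a circuit of size $\operatorname{poly}(s,N)$. On a disc of radius $2^{O(s)}$ about $0$, a composition of such polynomials and its derivative are bounded by $2^{2^{O(s)}}$. So such compositions map approximable points of the disc to approximable numbers.

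\begin{lemma}\label{lem:approx}
Suppose that $F$ is not the identity. Then every fixed point $r$ with $|F'(r)|\le1$ and $|r|\le2^{O(s)}$ is approximable.
\end{lemma}

\begin{proof}
If $F$ is affine, then $r$ is a rational number of polynomial size. Otherwise, note that $K+\ln\deg F=O(s)$. A root $\zeta$ of $f_i'$ has modulus at most $2^{O(s)}$. It is approximable by Lemma~\ref{lem:newton}, applied with $G=f_i'$, with $d=\deg f_i$, and with starting point $0$. By \eqref{eq:crit}, every critical value of $F$ is approximable.

Let $\rho$ be the distance from $r$ to the nearest critical value. We may assume that $N$ is at least a large multiple of $s$, so that $\rho\le2^{2^N}$. If $\rho\le2^{-2^N-1}$, an approximation of that critical value will do. Otherwise such an approximation brings us within $2\rho$ of $r$. A correction with $b=O(s^2)$ then brings us within the radius $\varrho$ of Lemma~\ref{lem:dominant}. We finish by applying Lemma~\ref{lem:newton} to $G(x)=F(x)-x$, with $d=O(s)$.
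\end{proof}

\subsection{Certificates}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
First guess, for each variable, an interval between consecutive breakpoints that contains its value. Every constraint now has the form $x_w\le f_e(x_v)$, where $f_e$ is a polynomial that is strictly increasing on the range of $x_v$. Let $s$ be the size of this instance.

We use the following bound \cite{JPT}. Suppose that a compact set is defined by weak polynomial inequalities with integer coefficients, in which the number of variables, the number of inequalities, the degrees and the bit lengths are all polynomial in $s$. Then the minimum of a coordinate on this set is either zero or at least $2^{-2^{\operatorname{poly}(s)}}$ in absolute value. Apply this to the relaxed constraints $x_w\le f_e(x_v)+\delta$, with a new variable $\delta\in[0,1]$. We obtain a number $N_0=\operatorname{poly}(s)$ such that the instance is satisfiable whenever the relaxed constraints can be satisfied with $\delta=2^{-2^{N_0}}$.

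The certificate consists of circuits for rational values that lie in the ranges and satisfy these relaxed constraints. It can be checked with a PosSLP oracle \cite{ABKM}. It remains to show that a satisfiable instance has a solution with approximable coordinates. We can then take real parts of close enough approximations, and replace any value outside its range by the nearest endpoint.

The set of solutions is compact and closed under coordinatewise maximum, so it has a greatest element $x^*$. Call an edge \emph{tight} if its constraint holds with equality at $x^*$. Call a variable $v$ a \emph{root} if one of the following holds.
\begin{itemize}
\item $x^*_v$ is the top of its range.
\item There is a tight simple cycle $C$ at $v$, with no variable at the top of its range, such that $f_C(t)<t$ for all $t$ slightly larger than $x_v^*$.
\end{itemize}
In the second case, $x^*_v$ is a fixed point of $f_C$, which is not the identity, and $0\le f_C'(x^*_v)\le1$. So by Lemma~\ref{lem:approx}, the value of every root is approximable. The same then holds for every variable that can be reached from a root along tight edges.

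Let $V$ be the set of the remaining variables. We show that it is empty. No tight edge enters $V$ from outside. Also, every tight simple cycle $C$ at a vertex $w$ that stays within $V$ has $f_C(t)\ge t$ for $t$ slightly larger than $x^*_w$, since $f_C$ is a polynomial and $w$ is not a root. Fix a small $\epsilon>0$. For $w\in V$, let $x_w$ be the minimum of $f_P(x_v^*+\epsilon)$ over all tight simple paths $P$ within $V$, from any $v$ to $w$, including the empty path. Outside $V$, keep the values $x^*$.

For $w\in V$, the value $x_w$ is slightly larger than $x_w^*$ and is still in its range. Constraints that were not tight remain satisfied, and so do those on edges that leave $V$. Consider a tight edge $e$ from $v$ to $w$ within $V$, and let $P$ be the path that attains $x_v$. If $w$ is not on $P$, then $P$ followed by $e$ is a simple path, so $x_w\le f_e(x_v)$. If $w$ is on $P$, then $P$ followed by $e$ consists of a simple path to $w$ and a simple cycle at $w$. This cycle does not decrease the value, so again $x_w\le f_e(x_v)$. Thus $x$ is a solution. Since $x^*$ is the greatest solution, $V$ must be empty.
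\end{proof}

\section{Conclusion}

Under standard assumptions, $\MM$-2SAT is neither in P nor NP-hard, and its complexity is $N^{(\log N)^{1-o(1)}}$. The difficulty comes from strictly convex pieces. Corners and irrational solutions can both be handled in polynomial time. Our hard instances are abstract systems of constraints, and we have not tried to realize them as art galleries.

The main remaining question is whether every constraint satisfaction problem with semialgebraic constraints on two variables is in $\NPP$. With negated variables, a cycle of constraints composes polynomials with inverses of polynomials, and Fatou's theorem no longer applies. A first step would be to bound the number of isolated fixed points of a composition of $m$ maps, each of which is an increasing affine map, a square or a square root, on an interval where all intermediate values are positive. We do not know whether this number is polynomial in $m$.

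\end{document}
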